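\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\EMS}{\mathrm{EMS}}
\newcommand{\FKMT}{\mathrm{FKMT}}
\newcommand{\emp}{\mathbf{1}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\wt}{\operatorname{wt}}

\title[Desingularized and renormalized values]
{A short proof of the equivalence between desingularized and renormalized values of multiple zeta functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A theorem of Komiyama relates two ways of assigning values to multiple zeta functions at non-positive integers: the desingularization of Furusho, Komori, Matsumoto and Tsumura, and the renormalization of Ebrahimi-Fard, Manchon and Singer. We give a short proof by writing down both factors of the algebraic Birkhoff decomposition that defines the renormalized values. The factors are found with the Leibniz rule, and Taylor's formula then gives the theorem. Neither the shuffle product nor the multiplicativity of the Birkhoff factors is used.
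\end{abstract}

\maketitle
\tableofcontents
\setcounter{section}{-1}

\section{Introduction}
The {\it multiple zeta function} (MZF for short)
$$\zeta(s_1,\dots,s_n):=\sum_{0<m_1<\cdots<m_n}\frac{1}{m_1^{s_1}\cdots m_n^{s_n}}$$
extends meromorphically to $\mathbb{C}^n$ by the work of Zhao (\cite{Zhao}) and of Akiyama, Egami and Tanigawa (\cite{AET}). Most points $(-k_1,\dots,-k_n)$ with $k_1,\dots,k_n\in\mathbb{N}_0$ lie on its singular locus, so a value there has to be supplied by some further construction.

One such construction is due to Furusho, Komori, Matsumoto and Tsumura (\cite{FKMT}). They replace the MZF by an entire function, whose values $\zeta_\FKMT(-k_1,\dots,-k_n)$ are the {\it desingularized values}. Another is the renormalization of Connes and Kreimer (\cite{CK}), which was applied to MZFs by Guo and Zhang (\cite{GZ}) and by Manchon and Paycha (\cite{MP}). We are concerned with the version of Ebrahimi-Fard, Manchon and Singer (\cite{EMS}), whose {\it renormalized values} $\zeta_\EMS(-k_1,\dots,-k_n)$ respect a shuffle product. For $\bullet\in\{\FKMT,\EMS\}$ put
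\begin{equation}\label{eq:Z}
Z_\bullet(t_1,\dots,t_n):=\sum_{k_1,\dots,k_n\geq0}\frac{(-t_1)^{k_1}\cdots(-t_n)^{k_n}}{k_1!\cdots k_n!}\,\zeta_\bullet(-k_1,\dots,-k_n).
\end{equation}
The purpose of this paper is to give a simple proof of the following theorem of Komiyama (\cite{Kom}).

\medskip\noindent
{\bf Theorem \ref{thm:main}.} {\it For every $n\in\mathbb{N}$,}
$$Z_\EMS(t_1,\dots,t_n)=\prod_{i=1}^n\frac{1-e^{-t_i-\cdots-t_n}}{t_i+\cdots+t_n}\cdot Z_\FKMT(-t_1,\dots,-t_n).$$
\smallskip

The difficulty lies in computing $Z_\EMS$, and we know of two earlier computations. The one in \cite{Kom} starts from a quadratic recursion for the renormalized values (\cite{EMS} Corollary 4.4). It expands this recursion by an explicit formula for the reduced coproduct, and shows by induction on $n$ that the resulting $2^{n-1}-1$ sums are all equal. Later, Komiyama and Shinohara (\cite{KS} \S\S2.1--2.2) gave a shorter version of this argument inside the Hopf algebra. They obtain a recurrence for the shuffle product, and transfer it to the renormalized values by the theorem that the Birkhoff factors of an algebra homomorphism are algebra homomorphisms. They also attach a map $\phi_f$ on words to an arbitrary Laurent series $f$. The map of \cite{EMS} is the case $f=x:=e^z/(1-e^z)$.

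We borrow the maps $\phi_f$ from \cite{KS}. Our observation is that convolution adds their indices:
$$\phi_f*\phi_g=\phi_{f+g}.$$
Since $x+1/z$ has no pole, the identity $\phi_{1/z}*\phi_x=\phi_{x+1/z}$ is already the Birkhoff decomposition of $\phi_x$. So renormalization in every depth amounts to deleting the pole of the single series $x$. This replaces the formula for the reduced coproduct, the quadratic recursion and the comparison of its terms. It also removes the need for the shuffle product and for the multiplicativity theorem.

The paper is arranged as follows. Sections \ref{sec:1} and \ref{sec:2} contain known material: the definitions of the two kinds of values, and one basic fact about each, with proof. The new argument is in section \ref{sec:3}.

\section{Desingularizations}\label{sec:1}
This section follows \cite{FKMT}. We define the desingularized MZF in \S1.1 and read off its values at non-positive integers in \S1.2.

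\subsection{Desingularized MZFs}
Put
\begin{equation}\label{eq:E}
E(u):=\lim_{c\to1}\frac{1}{1-c}\left(\frac{1}{e^u-1}-\frac{c}{e^{cu}-1}\right)=\frac{(1-u)e^u-1}{(e^u-1)^2}.
\end{equation}
This is the derivative of $u/(e^u-1)$, so it is holomorphic at $u=0$. Let $\mathcal{C}$ be the Hankel contour, which comes from $+\infty$ along the top of the real axis, runs counterclockwise round a small circle about $0$, and returns along the bottom of the real axis.

\begin{definition}[\cite{FKMT} Definition 3.1 and Theorem 3.4]
The {\it desingularized MZF} is the entire function on $\mathbb{C}^n$ given by\footnote{In \cite{FKMT} Definition 3.1 the limit $c\to1$ stands outside the integral. Theorem 3.4 there states that it may be taken inside and that the resulting function is entire.}
\begin{multline}\label{eq:des}
\zeta_\FKMT(s_1,\dots,s_n)\\
=\prod_{j=1}^n\frac{1}{(e^{2\pi is_j}-1)\Gamma(s_j)}\int_{\mathcal{C}^n}\prod_{j=1}^nE(t_j+\cdots+t_n)\prod_{j=1}^nt_j^{s_j-1}dt_j.
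\end{multline}
Its values at $(-k_1,\dots,-k_n)$ with $k_1,\dots,k_n\in\mathbb{N}_0$ are the {\it desingularized values}.
\end{definition}

\subsection{Desingularized values}
Their generating function is the kernel of the integral.

\begin{prop}[\cite{FKMT} Theorem 3.7]\label{prop:FKMT}
For every $n\in\mathbb{N}$,
$$Z_\FKMT(t_1,\dots,t_n)=\prod_{j=1}^nE(t_j+\cdots+t_n).$$
\end{prop}
\begin{proof}
As $s_j\to-k_j$, the $j$-th factor in front of the integral in \eqref{eq:des} tends to $(-1)^{k_j}k_j!/(2\pi i)$. At the limit point the integrand is single-valued, so the two half-lines of each contour cancel and only the circles remain. By Cauchy's formula, $\zeta_\FKMT(-k_1,\dots,-k_n)$ is therefore $\prod_j(-1)^{k_j}k_j!$ times the coefficient of $t_1^{k_1}\cdots t_n^{k_n}$ in $\prod_jE(t_j+\cdots+t_n)$.
\end{proof}

\section{Renormalizations}\label{sec:2}
This section states the definition of \cite{EMS} in terms of functions on words. We fix the notation in \S2.1 and define the renormalized values in \S2.2.

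\subsection{Words and convolution}
Let $\cA:=\mathbb{Q}[[z]][z^{-1}]$, with the derivation $\partial:=d/dz$. It splits as $\cA=\cA_-\oplus\cA_+$, where $\cA_-:=z^{-1}\mathbb{Q}[z^{-1}]$ and $\cA_+:=\mathbb{Q}[[z]]$.

Let $L^*$ be the set of words in two letters $d$ and $y$, including the empty word $\emp$. Write $\wt(w)$ for the number of letters of $w$, and put $[m]:=\{1,\dots,m\}$. For $S\subset[\wt(w)]$, let $w_S$ be the subword of $w$ at the positions in $S$, and let $\overline{S}$ be the complement of $S$. The {\it convolution} of two functions $\alpha,\beta:L^*\to\cA$ is
\begin{equation}\label{eq:conv}
(\alpha*\beta)(w):=\sum_{S\subset[\wt(w)]}\alpha(w_S)\,\beta(w_{\overline{S}}).
\end{equation}

The Hopf algebra $\cH_0$ of \cite{EMS} \S3.3 (see also \cite{Kom} \S2.1) is a quotient of the $\mathbb{Q}$-span of $L^*$ in which every word ending in $d$ is zero. Its counit kills the non-empty words. Its coproduct is $w\mapsto\sum_Sw_S\otimes w_{\overline{S}}$, where it makes no difference whether we keep the terms with a factor ending in $d$, since they vanish. Hence a linear map $\cH_0\to\cA$ can be viewed as a function on $L^*$, and the Hopf algebraic convolution of two such maps is \eqref{eq:conv}. We need nothing else about $\cH_0$.

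\subsection{The Birkhoff decomposition and renormalized values}
For $f\in\cA$, define $\phi_f:L^*\to\cA$ (cf.\ \cite{KS} \S2.2) by
\begin{equation}\label{eq:phi}
\phi_f(\emp):=1,\qquad\phi_f(dw):=\partial\phi_f(w),\qquad\phi_f(yw):=f\cdot\phi_f(w).
\end{equation}
Thus $\phi_f$ vanishes on the words ending in $d$, and
$$\phi_f(d^{k_1}y\cdots d^{k_n}y)=\partial^{k_1}\bigl(f\,\partial^{k_2}\bigl(f\cdots\partial^{k_n}(f)\cdots\bigr)\bigr).$$
The map renormalized in \cite{EMS} is
$$\phi:=\phi_x,\qquad x(z):=\frac{e^z}{1-e^z}.$$
Let $\phi=\phi_-^{-1}*\phi_+$ be its {\it algebraic Birkhoff decomposition} on $\cH_0$ (\cite{CK}, \cite{Man} \S II.5). By definition, the two factors satisfy\footnote{The condition $\phi_-(w)\in\cA_-$ is the usual minimal subtraction normalization. It is left implicit in the statement of the decomposition in \cite{Kom}; compare the recursive formulas in \cite{KS} \S2.2.}
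\begin{equation}\label{eq:B}
\phi_-*\phi=\phi_+,\qquad\phi_\pm(\emp)=1,\qquad\phi_\pm(w)\in\cA_\pm\quad(w\neq\emp).
\end{equation}

\begin{definition}[\cite{EMS} \S4.2]\label{def:EMS}
For $k_1,\dots,k_n\in\mathbb{N}_0$, the {\it renormalized value}, with its arguments ordered as in \cite{Kom}, is
$$\zeta_\EMS(-k_1,\dots,-k_n):=\phi_+(d^{k_n}y\cdots d^{k_1}y)\big|_{z=0}.$$
\end{definition}

The standard uniqueness argument applies to arbitrary functions on words. So we will not have to check that our candidates for $\phi_\pm$ factor through $\cH_0$.

\begin{lem}\label{lem:unique}
At most one pair of functions $\phi_\pm:L^*\to\cA$ satisfies \eqref{eq:B}.
\end{lem}
\begin{proof}
For $w\neq\emp$, the first equation of \eqref{eq:B} reads
$$\phi_+(w)-\phi_-(w)=\sum_{S\subsetneq[\wt(w)]}\phi_-(w_S)\,\phi(w_{\overline{S}}).$$
By induction on $\wt(w)$, the right hand side is already determined. Since $\cA=\cA_-\oplus\cA_+$, so are $\phi_+(w)$ and $\phi_-(w)$.
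\end{proof}

\section{Main results}\label{sec:3}
We solve \eqref{eq:B} in \S3.1 and deduce the equivalence in \S3.2.

\subsection{The Birkhoff factors in closed form}
The key step is the following addition formula.

\begin{lem}\label{lem:add}
For all $f,g\in\cA$, we have $\phi_f*\phi_g=\phi_{f+g}$.
\end{lem}
\begin{proof}
Put $\psi:=\phi_f*\phi_g$, so that $\psi(\emp)=1$. Let $a$ be a letter and $w$ a word. In each term of \eqref{eq:conv}, the first letter of $aw$ goes to exactly one of the two subwords. Hence
$$\psi(aw)=\sum_{S\subset[\wt(w)]}\bigl\{\phi_f(a\,w_S)\,\phi_g(w_{\overline{S}})+\phi_f(w_S)\,\phi_g(a\,w_{\overline{S}})\bigr\}.$$
For $a=d$ this is $\partial\psi(w)$ by the Leibniz rule, and for $a=y$ it is $(f+g)\psi(w)$. So $\psi$ obeys the rules \eqref{eq:phi} that define $\phi_{f+g}$.
\end{proof}

The polar part of $x$ is $-1/z$. We denote its regular part by
$$h(z):=\frac{e^z}{1-e^z}+\frac1z\ \in\cA_+.$$

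\begin{prop}\label{prop:factors}
We have $\phi_-=\phi_{1/z}$ and $\phi_+=\phi_h$.
\end{prop}
\begin{proof}
Lemma \ref{lem:add} gives $\phi_{1/z}*\phi_x=\phi_h$. By \eqref{eq:phi}, we have $\phi_{1/z}(w)\in\mathbb{Q}\,z^{-\wt(w)}$ and $\phi_h(w)\in\cA_+$ for every word $w$. Thus the pair $(\phi_{1/z},\phi_h)$ satisfies \eqref{eq:B}, and Lemma \ref{lem:unique} applies.
\end{proof}

\subsection{The equivalence}
It remains to sum the series \eqref{eq:Z}.

\begin{thm}[\cite{Kom} Theorem 3.5]\label{thm:main}
For every $n\in\mathbb{N}$,
$$Z_\EMS(t_1,\dots,t_n)=\prod_{i=1}^n\frac{1-e^{-t_i-\cdots-t_n}}{t_i+\cdots+t_n}\cdot Z_\FKMT(-t_1,\dots,-t_n).$$
\end{thm}
\begin{proof}
Put $F_0:=1$ and
$$F_n(z):=\sum_{k_1,\dots,k_n\geq0}\frac{(-t_1)^{k_1}\cdots(-t_n)^{k_n}}{k_1!\cdots k_n!}\,\phi_h(d^{k_n}y\cdots d^{k_1}y)\in\mathbb{Q}[[z,t_1,\dots,t_n]].$$
By \eqref{eq:phi} and Taylor's formula,
$$F_n(z)=\sum_{k\geq0}\frac{(-t_n)^k}{k!}\,\partial^k\bigl(h(z)F_{n-1}(z)\bigr)=h(z-t_n)\,F_{n-1}(z-t_n).$$
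Hence $F_n(z)=\prod_{i=1}^nh(z-t_i-\cdots-t_n)$. Since $\phi_+=\phi_h$ by Proposition \ref{prop:factors}, setting $z=0$ gives
\begin{equation}\label{eq:product}
Z_\EMS(t_1,\dots,t_n)=\prod_{i=1}^nh(-t_i-\cdots-t_n).
\end{equation}
On the other hand, \eqref{eq:E} gives
$$\frac{1-e^{-u}}{u}\,E(-u)=\frac{(1+u)e^{-u}-1}{u(1-e^{-u})}=\frac{e^{-u}}{1-e^{-u}}-\frac1u=h(-u).$$
Substitute this into each factor of \eqref{eq:product}, with $u=t_i+\cdots+t_n$, and apply Proposition \ref{prop:FKMT}.
\end{proof}

Komiyama's explicit formula follows as well. Define the Bernoulli numbers by $u/(e^u-1)=\sum_{m\geq0}B_mu^m/m!$.

\begin{cor}[\cite{Kom} Corollary 3.9]
For $k_1,\dots,k_n\in\mathbb{N}_0$,
\begin{multline*}
\zeta_\EMS(-k_1,\dots,-k_n)\\
=(-1)^{k_1+\cdots+k_n}\sum_{\substack{\nu_{1j}+\cdots+\nu_{jj}=k_j\\1\leq j\leq n}}\ \prod_{i=1}^n\frac{k_i!}{\nu_{ii}!\cdots\nu_{in}!}\,\frac{B_{\nu_{ii}+\cdots+\nu_{in}+1}}{\nu_{ii}+\cdots+\nu_{in}+1},
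\end{multline*}
where the $\nu_{ij}$ $(1\leq i\leq j\leq n)$ run over $\mathbb{N}_0$.
\end{cor}
\begin{proof}
We have $h(-u)=\frac{1}{e^u-1}-\frac1u=\sum_{m\geq0}\frac{B_{m+1}}{m+1}\frac{u^m}{m!}$. Expand \eqref{eq:product} by the multinomial theorem, writing $\nu_{ij}$ for the exponent of $t_j$ in the $i$-th factor, and compare with \eqref{eq:Z}.
\end{proof}

\begin{example}
Take $w=dyy$ and write $x'$ for $\partial x$. Two of the eight terms in \eqref{eq:conv} vanish, and the others give
$$(\phi_{1/z}*\phi)(dyy)=2xx'+\frac{2x'}{z}-\frac{2x}{z^2}-\frac{2}{z^3}=2\Bigl(x+\frac1z\Bigr)\Bigl(x'-\frac1{z^2}\Bigr)=\partial(h^2).$$
As $h=-\frac12-\frac{z}{12}+\cdots$, we get $\zeta_\EMS(0,-1)=\frac1{12}$. This agrees with the value of $\zeta(0,s)=\zeta(s-1)-\zeta(s)$ at $s=-1$.
\end{example}

We close by placing some earlier results in this picture.

\begin{remark}
(i) Let ${\rm dp}(w)$ be the number of letters $y$ in $w$. Lemma \ref{lem:add} with $f=g=h$ gives
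$$(\phi_+*\phi_+)(w)=\phi_{2h}(w)=2^{{\rm dp}(w)}\phi_+(w).$$
This is the recursion of \cite{EMS} Corollary 4.4, from which the proof in \cite{Kom} starts. An iterated derivative of the same shape as $\phi_h$ appears in \cite{Kom} Proposition 3.3, as a formula for a generating series of renormalized values. There it is the outcome of the induction described in our introduction.

(ii) Let $f=f_-+f_+$ with $f_\pm\in\cA_\pm$ be any Laurent series. Both $\cA_-$ and $\cA_+$ are closed under products and under $\partial$, so the proof of Proposition \ref{prop:factors} shows that the Birkhoff factors of $\phi_f$ are $\phi_{-f_-}$ and $\phi_{f_+}$. Hence \eqref{eq:product} holds for the values attached to $f$, with $f_+$ in place of $h$. This recovers the more general product formula of \cite{KS} \S2.2.

(iii) The summation by Taylor's formula is not new in itself. With $x$ in place of $h$, the product $F_n$ is the generating function of multiple polylogarithms at non-positive indices given by Kaneko and Tsumura (\cite{KT} Lemma 5.9). Proposition \ref{prop:factors} is what allows the same summation after renormalization.
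\end{remark}

\end{document}
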